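\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Rips}{\mathcal{VR}}

\numberwithin{equation}{section}

\begin{document}

\title[Vietoris--Rips complexes of Coxeter groups and buildings]{Contractible Vietoris--Rips complexes of Coxeter groups, buildings and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

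\begin{abstract}
We prove that the Vietoris--Rips complexes of every finitely generated Coxeter group with the standard word metric, and of every building of finite rank with the gallery metric, are contractible at all large scales. We prove the same for groups that are hyperbolic relative to virtually abelian subgroups, with respect to every finite generating set. Both results come from one general theorem, which contains the theorems of Rips on hyperbolic groups and of Virk on $\Z^n$: a metric space of finite asymptotic dimension has contractible Vietoris--Rips complexes at all large scales as soon as any two points have an approximate midpoint at which all distance functions are nearly convex. For groups, these complexes are classifying spaces for proper actions.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The simplices of the \emph{Vietoris--Rips complex} $\Rips_t(X)$ of a metric space $X$ are the finite non-empty subsets of $X$ of diameter at most $t$. A theorem of Rips says that if $G$ is a hyperbolic group with any word metric, then $\Rips_t(G)$ is contractible for all large $t$ \cite[III.$\Gamma$.3.23]{bridson99}, and Meintrup and Schick \cite{meintrup02} showed that it is then a classifying space for proper actions. How far this extends into non-positive curvature has been unclear. Contractibility at a fixed scale depends on the metric itself, so a quasi-isometry to a CAT(0) space is of no direct help. Even for $\Z^n$ with its standard generators the question, raised by Zaremsky \cite{zaremsky22}, was only settled recently, by Virk \cite{virk25}. Zaremsky \cite{zaremsky24} then found a short proof, based on a criterion involving centers of finite sets. Related work treats dense subsets of finite-dimensional normed spaces (Wang and Zhou \cite{wang24}) and affine Coxeter groups (Decker and Zaremsky \cite{decker26}). Further groups have been handled using metric gluings by Li and S\'anchez Salda\~na \cite{li26}, and using word length and Morse theory by Hulbert and Zaremsky \cite{hulbert26}.

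Our main goal is to prove a common generalization of the theorems of Rips and Virk, and to apply it to several large classes of groups. Call a metric space \emph{$\eps$-convex} if there is a constant $C$ such that for all points $x,y$ there is a point $m$ with
\[
d(m,z)\le(1+\eps)\,\frac{d(x,z)+d(y,z)}{2}+C\quad\text{for all }z.
\]
Theorem~\ref{thrm:main} says that for each $n$ there is $\eps_n>0$ such that every $\eps_n$-convex space of asymptotic dimension at most $n$ has contractible Vietoris--Rips complexes at all large scales. The fixed sets of finite groups of isometries are contractible too, and no local finiteness is needed. The proof for $\Z^n$ in \cite{zaremsky24} gets its centers from Helly's theorem in the ambient vector space. We have no ambient space, and the main point is to produce centers of arbitrarily large finite sets from a hypothesis about pairs.

The principal application is Corollary~\ref{cor:coxeter}: if $X$ is any finitely generated Coxeter group with the standard word metric, or any building of finite rank with the gallery metric, then $\Rips_t(X)$ is contractible for all large $t$. Since $\Z^n$ has the same Cayley graph as the $n$th power of the infinite dihedral group, this includes Virk's theorem as well as the affine case. It rests on Theorem~\ref{thrm:coxeter}, which says that all Coxeter groups are $0$-convex. We also prove in Corollary~\ref{cor:relhyp} that Rips's theorem holds in its full strength, that is, for every finite generating set, in groups hyperbolic relative to virtually abelian subgroups. Fundamental groups of finite-volume hyperbolic manifolds are examples. Corollary~\ref{cor:action} gives the same conclusion for suitable generating sets of mapping class groups. To our knowledge these results are new. The scales that our proof yields are very large, and we have not tried to estimate them.

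Section~\ref{sec:background} contains the definitions and an equivariant form of Zaremsky's criterion. The general theorem is proved in Section~\ref{sec:cible}. The applications are in Sections~\ref{sec:coxeter} and~\ref{sec:relhyp}, which are independent of each other.

\section{Vietoris--Rips complexes, midpoints and centers}\label{sec:background}

All metric spaces are non-empty, and $B(x,r)$ is the closed ball. Word metrics always come from finite generating sets. It is useful to have a name for the conclusion we are after.

\begin{definition}[Rips property]
A metric space $X$ has the \emph{Rips property} if there is $t_0$ such that for all $t\ge t_0$ and every finite group $H$ of isometries of $X$, the fixed set $\Rips_t(X)^H$ is contractible.
\end{definition}

Taking $H$ trivial shows that $\Rips_t(X)$ is then contractible. If $X$ is a group $G$ with a word metric, then $G$ acts properly and cocompactly on $\Rips_t(G)$, so for $t\ge t_0$ the barycentric subdivision of $\Rips_t(G)$ is a cocompact model for $\underline{E}G$.

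\begin{definition}[Convexity]\label{def:convex}
Let $\eps,C\ge0$. A metric space $X$ is \emph{$(\eps,C)$-convex} if for all $x,y\in X$ there is $m(x,y)\in X$ such that
\begin{equation}\label{eq:convex}
d(m(x,y),z)\le(1+\eps)\,\frac{d(x,z)+d(y,z)}{2}+C\quad\text{for all }z\in X.
\end{equation}
It is \emph{$\eps$-convex} if it is $(\eps,C)$-convex for some $C$.
\end{definition}

For $\eps=C=0$ this is the midpoint form of a notion of Takahashi \cite{takahashi70}, which holds in normed spaces and in CAT(0) spaces. The condition only has content when $\eps$ is small, since every geodesic space is $(1,0)$-convex.

\begin{definition}[Asymptotic dimension]
We have $\asdim X\le n$ if for every $R$ there is a cover of $X$ by sets of uniformly bounded diameter such that each ball of radius $R$ meets at most $n+1$ of them.
\end{definition}

\begin{definition}[Center]
Let $0<\eta<1/2$, and let $S\subseteq X$ be finite and non-empty with $\diam(S)\le u$. A point $c\in X$ is an \emph{$(\eta,u)$-center} of $S$ if
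\begin{enumerate}[label=(C\arabic*)]
\item $S\subseteq B(c,(1-2\eta)u)$, and
\item $d(c,y)\le(1-\eta)u$ for every $y\in X$ with $S\subseteq B(y,(1-2\eta)u)$.
\end{enumerate}
\end{definition}

These are the two conditions in Zaremsky's criterion \cite[Theorem~3.1]{zaremsky24}, with a margin proportional to the scale. The margin lets us use a retraction in place of Morse theory. This removes the discreteness assumptions, and also handles fixed sets.

\begin{lemma}\label{lem:criterion}
Suppose there are $\eta$ and $u_0>0$ such that for all $u\ge u_0$, every finite non-empty $S\subseteq X$ with $\diam(S)\le u$ has an $(\eta,u)$-center. Then $X$ has the Rips property, with $t_0=u_0$.
\end{lemma}

\begin{proof}
Fix $H$. Let $K_t$ be the simplicial complex whose vertices are the $H$-orbits of diameter at most $t$, where finitely many orbits span a simplex if their union has diameter at most $t$. We identify a simplex with this union. Sending each orbit to its barycenter identifies $K_t$ with $\Rips_t(X)^H$.

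Let $t\ge u_0$ and $u=t/(1-\eta)$, and choose an $(\eta,u)$-center $c(S)$ for each simplex $S$ of $K_u$. If $S\subseteq S'$ are simplices and $h\in H$, then $S\subseteq B(hc(S'),(1-2\eta)u)$ because $S'$ is $H$-invariant, so $d(c(S),hc(S'))\le t$ by (C2). Hence for every chain $S_0\subseteq\dots\subseteq S_k$ of simplices of $K_u$, the set $Hc(S_0)\cup\dots\cup Hc(S_k)$ has diameter at most $t$. So $S\mapsto Hc(S)$ is a simplicial map $r$ from the barycentric subdivision of $K_u$ to $K_t$.

The cylinder $K_t\times[0,1]$ has a standard triangulation with $K_t$ at one end and its barycentric subdivision at the other. Its simplices are the joins $\sigma*\{S_0,\dots,S_k\}$, for chains $\sigma\subseteq S_0\subsetneq\dots\subsetneq S_k$ in $K_t$, together with their faces. For such a chain, $\sigma\cup Hc(S_0)\cup\dots\cup Hc(S_k)$ has diameter at most $t$, by (C1) and the previous paragraph. Thus the restriction of $r$ to $K_t$ is homotopic to the identity.

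It follows that $K_t$ is non-empty if $K_u$ is, and that a sphere in $K_t$ which is null-homotopic in $K_u$ is null-homotopic in $K_t$. By iteration this holds with $t/(1-\eta)^j$ in place of $u$, for any $j$. The union of all the $K_u$ is the full simplex on the set of orbits, so by compactness $K_t$ is non-empty and every sphere in it is null-homotopic. Hence $K_t$ is contractible.
\end{proof}

\section{Contractible Vietoris--Rips complexes}\label{sec:cible}

\begin{theorem}\label{thrm:main}
For every $n\ge0$ there is $\eps_n>0$ such that every $\eps_n$-convex metric space $X$ with $\asdim X\le n$ has the Rips property.
\end{theorem}

The idea is as follows. If a set has no center, then we can keep choosing points in it that are almost as far as possible from the ``convex hull'' of the earlier ones. This is the diametral sequence of Brodski\u\i\ and Mil'man \cite{brodskii48} from Banach space theory. Repeated subdivision spans a simplex on these points, and this simplex is too thick to fit in a space of small dimension. (Kleiner \cite{kleiner99} used barycentric simplices in a similar way to detect dimension under upper curvature bounds.)

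\begin{proof}
Let $N=n+1$ and $\theta=1-2^{-N-1}$. Let $X$ be $(\eps,C)$-convex with $\asdim X\le n$, and fix a map $m$ as in \eqref{eq:convex}. We assume from the start that
\begin{equation}\label{eq:eps}
(1+\eps)^{2N}(1-2^{-N})\le\theta.
\end{equation}
In Step~2 we choose $\eta$ and impose one more upper bound on $\eps$, both depending only on $n$. Let $S\subseteq X$ be finite and non-empty with $\diam(S)\le u$. By Lemma~\ref{lem:criterion} it is enough to find an $(\eta,u)$-center of $S$ when $u$ is large. Neither the meaning of ``large'' nor the constants in the $O$-notation will depend on $S$.

\medskip
\noindent\emph{Step 1: spanning a simplex.} For points $y_0,\dots,y_k\in X$ define $b(y_0)=y_0$ and $b(y_0,\dots,y_k)=m(b(y_0,\dots,y_{k-1}),y_k)$. By induction, for all $z\in X$,
\begin{equation}\label{eq:bary}
d(b(y_0,\dots,y_k),z)\le(1+\eps)^k\Big(\sum_{j=0}^k w_j\,d(y_j,z)+kC\Big),
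\end{equation}
where $w_0=2^{-k}$ and $w_j=2^{j-k-1}$ for $j\ge1$. These weights are at least $2^{-k}$ and sum to~$1$.

Let $\Delta$ be the standard $N$-simplex, with vertices $v_0,\dots,v_N$ and barycentric coordinates $\lambda=(\lambda_0,\dots,\lambda_N)$, and let $F_k$ be the face spanned by $v_0,\dots,v_k$. Fix a total order on the set $\Delta$. Let $\Delta_0$ be $\Delta$ with its usual faces. Let $\Delta_{i+1}$ be obtained from $\Delta_i$ like the barycentric subdivision, except that the vertex representing a simplex $\tau$ with vertices $\mu^0<\dots<\mu^k$ is placed at $\hat\tau=\sum w_j\mu^j$. Write $V_i$ for the vertex set of $\Delta_i$.

Given $x_0,\dots,x_N\in S$, define $f\colon\bigcup V_i\to X$ by $f(v_j)=x_j$ and $f(\hat\tau)=b(f(\mu^0),\dots,f(\mu^k))$. The values of $f$ on $F_k$ depend only on $x_0,\dots,x_k$. Iterating \eqref{eq:bary} gives
\begin{equation}\label{eq:hull}
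d(f(\mu),z)\le(1+\eps)^{iN}\Big(\sum_{j=0}^N\mu_j\,d(x_j,z)+iNC\Big)\quad\text{for }\mu\in V_i,\ z\in X.
\end{equation}

Let $\rho_i$ be the largest distance between the images of adjacent vertices of $\Delta_i$. If $\mu$ is a vertex of a simplex $\tau$ of $\Delta_i$, then \eqref{eq:bary} gives $d(f(\hat\tau),f(\mu))\le(1+\eps)^N((1-2^{-N})\rho_i+NC)$. For a face $\sigma$ of $\tau$, apply \eqref{eq:bary} again to bound $d(f(\hat\sigma),f(\hat\tau))$. By \eqref{eq:eps} we get $\rho_{i+1}\le\theta\rho_i+O(1)$, so $\rho_i\le\theta^iu+O(1)$ uniformly in $i$. The same computation in $\Delta$ shows that each coordinate varies by at most $\theta^i$ on a simplex of $\Delta_i$.

Let $J$ be least with $\theta^Ju\le1$, so $J=O(\log u)$ and $\rho_J=O(1)$. Let $\tau$ be a simplex of $\Delta_i$ with $i\le J$. For $j\ge i$, each point of $V_{j+1}\cap\tau$ is equal or adjacent in $\Delta_{j+1}$ to a point of $V_j\cap\tau$. Hence for $\lambda\in V_J\cap\tau$ and any vertex $\mu$ of $\tau$,
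\begin{equation}\label{eq:modulus}
d(f(\lambda),f(\mu))\le\rho_i+\dots+\rho_J\le2^{N+1}\theta^iu+O(\log u).
\end{equation}

\medskip
\noindent\emph{Step 2: the constants.} Put $\alpha_0=1$. For $k=1,\dots,N$ in turn, choose $i_k$ with $2^{N+1}\theta^{i_k}\le\alpha_{k-1}/8$. Then choose $0<\alpha_k\le\alpha_{k-1}/8$ so small that every simplex of $\Delta_{i_k}$ containing a point with $\lambda_k+\dots+\lambda_N<\alpha_k$ has a vertex in $F_{k-1}$. This is possible since the union of the simplices disjoint from $F_{k-1}$ is compact. Put $\delta=\alpha_N$, and fix $i\ge\max_k i_k$ with $(2^{N+1}+1)\theta^i\le\delta/2$. Put $q=|V_i|$ and $\eta=2^{-q-2}\delta$. Finally, let $\eps=\eps_n>0$ satisfy \eqref{eq:eps} and
\[
(1+\eps)^{iN+q}\le1+\eta/2.
\]
We take $u$ large enough that $J\ge i$.

\medskip
\noindent\emph{Step 3: choosing the vertices.} Suppose that $S$ has no $(\eta,u)$-center. We choose $x_0,\dots,x_N\in S$ so that
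\begin{equation}\label{eq:far}
d(f(\mu),x_k)\ge(1-\delta)u\quad\text{for all }k\ge1\text{ and }\mu\in V_i\cap F_{k-1}.
\end{equation}
Take any $x_0$. Given $x_0,\dots,x_{k-1}$, list the points $f(\mu)$ for $\mu\in V_i\cap F_{k-1}$ as $y_0,\dots,y_p$, where $p<q$, and let $c=b(y_0,\dots,y_p)$. If $S\subseteq B(z,r)$ with $r\le u$, then \eqref{eq:bary} and \eqref{eq:hull} show that, for large $u$, the point $c$ and all the $y_j$ lie in $B(z,r+\eta u)$. In particular $c$ satisfies (C2). So it fails (C1), and we can pick $x_k\in S$ with $d(c,x_k)>(1-2\eta)u$. Since $S\subseteq B(x_k,u)$ we have $d(y_j,x_k)\le(1+\eta)u$ for all $j$, and then \eqref{eq:bary} gives $\sum w_j\,d(y_j,x_k)\ge(1-3\eta)u$ for large $u$. Each weight is at least $2^{-q}$, so
\[
d(y_j,x_k)\ge(1+\eta)u-2^q\cdot4\eta u\ge(1-\delta)u
\]
for every $j$, as required.

We also have an upper bound. Given $\lambda\in V_J$, let $\mu$ be a vertex of a simplex of $\Delta_i$ containing $\lambda$. Then $\mu_k\ge\lambda_k-\theta^i$, and $d(f(\mu),x_k)\le(1-\mu_k+\eta)u$ by \eqref{eq:hull}. With \eqref{eq:modulus} this gives, for large $u$,
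\begin{equation}\label{eq:near}
d(f(\lambda),x_k)\le(1-\lambda_k+\delta)u\quad\text{for all }k\text{ and }\lambda\in V_J.
\end{equation}

\medskip
\noindent\emph{Step 4: the contradiction.} Since $\rho_J=O(1)$ and $\asdim X\le n$, there is a cover $\mathcal U$ of $X$ by sets of diameter $O(1)$ such that each ball of radius $\rho_J$ meets at most $N$ of them. For each $\lambda\in V_J$ choose $U(\lambda)\in\mathcal U$ containing $f(\lambda)$. We claim that some fiber of $\lambda\mapsto U(\lambda)$ meets every facet of $\Delta$. If not, label all the points of each fiber with one index $k$ such that the fiber misses the facet $\lambda_k=0$. By Sperner's lemma some simplex of $\Delta_J$ carries all $N+1$ labels. Its image under $f$ then meets $N+1$ members of $\mathcal U$, which is impossible. So there are $\lambda^0,\dots,\lambda^N\in V_J$ with
\[
\lambda^k_k=0\quad\text{and}\quad d(f(\lambda^k),f(\lambda^l))=O(1)\quad\text{for all }k,l.
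\]

We show by downward induction on $k$ that
\begin{equation}\label{eq:mass}
\lambda^l_{k+1}+\dots+\lambda^l_N<\alpha_k\quad\text{for all }l.
\end{equation}
For $k=N$ the sum is empty. Suppose \eqref{eq:mass} holds for some $k\ge1$. As $\lambda^k_k=0$, a simplex of $\Delta_{i_k}$ containing $\lambda^k$ has a vertex in $F_{k-1}$, and this vertex lies in $V_i$. By \eqref{eq:modulus} and \eqref{eq:far}, for every $l$,
\[
d(f(\lambda^l),x_k)\ge d(f(\lambda^k),x_k)-O(1)\ge(1-\delta-\alpha_{k-1}/8)u-O(\log u).
\]
Comparing with \eqref{eq:near} and using $\delta\le\alpha_{k-1}/8$, we get $\lambda^l_k\le\alpha_{k-1}/2$ for large $u$. Hence $\lambda^l_k+\dots+\lambda^l_N<\alpha_{k-1}/2+\alpha_k<\alpha_{k-1}$, which completes the induction. For $k=l=0$, \eqref{eq:mass} says that $\lambda^0_1+\dots+\lambda^0_N<1$. This contradicts $\lambda^0_0=0$, so $S$ has an $(\eta,u)$-center.
\end{proof}

\begin{corollary}\label{cor:products}
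Let $X_1,\dots,X_k$ be metric spaces of finite asymptotic dimension, each of which is $\eps$-convex for every $\eps>0$. Then $X_1\times\dots\times X_k$ with the $\ell^1$-metric has the Rips property.
\end{corollary}

\begin{proof}
The product has finite asymptotic dimension. Taking $m$ coordinatewise and adding the inequalities \eqref{eq:convex} shows that it is $\eps$-convex for every $\eps>0$.
\end{proof}

All the spaces in Corollaries~\ref{cor:coxeter} and~\ref{cor:relhyp} below can be used as factors here.

\section{Coxeter groups and buildings}\label{sec:coxeter}

Let $(W,\Sigma)$ be a Coxeter system with $|\Sigma|=n<\infty$, and give $W$ the word metric coming from $\Sigma$.

\begin{theorem}\label{thrm:coxeter}
The metric space $W$ is $0$-convex.
\end{theorem}

To find a midpoint of $x$ and $y$, we will pair up almost all the walls between them and take a chamber that lies between the two walls of each pair. This works except for errors coming from affine parabolic subgroups, which we remove using Euclidean convexity.

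We first recall the standard facts that we need; see \cite{abramenko08,bjorner05,brink93}. The group $W$ acts on the real vector space with basis $(\alpha_s)_{s\in\Sigma}$, preserving the form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{st})$, where $m_{st}$ is the order of $st$. Let $\Phi$ be the set of roots. A bounded set contains only finitely many roots, because $W$ is discrete in the general linear group. Elements of $W$ are called \emph{chambers}. A pair of roots $\pm\alpha$ determines a \emph{wall}, and the chamber $w$ is on the positive side of $\alpha$ if $w^{-1}\alpha$ is a positive root. The distance between two chambers is the number of walls separating them. Two walls \emph{cross} if all four intersections of their sides are non-empty, which happens if and only if their roots satisfy $|\langle\alpha,\beta\rangle|<1$. If the positive side of $\alpha$ is contained in that of $\beta$, then $\langle\alpha,\beta\rangle\ge1$. The products of roots take only finitely many values in $(-1,1)$. Fix an integer $k\ge2$ larger than the number of these values.

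For $I\subseteq\Sigma$ let $\Phi_I$ be the set of roots in the span of $(\alpha_s)_{s\in I}$, and let $I^\perp$ be the set of elements of $\Sigma\setminus I$ that commute with all of $I$. Then $\Phi_{I\cup I^\perp}$ is the orthogonal union of $\Phi_I$ and $\Phi_{I^\perp}$. A coset $R=wW_I$ is called a \emph{residue}. The walls that \emph{cut} $R$, meaning that they separate two of its chambers, are those of the \emph{parabolic subsystem} $w\Phi_I$. Residues are convex, and every chamber $z$ has a \emph{gate} $z'\in R$, with $d(z,p)=d(z,z')+d(z',p)$ for all $p\in R$. It follows, by considering a closest pair of chambers, that two disjoint residues are separated by a wall. Every set of walls lies in a smallest parabolic subsystem, which we call its \emph{closure}.

We call $I$ \emph{affine} if $W_I$ is an irreducible affine Coxeter group, including the infinite dihedral case. Every parabolic subsystem properly contained in $w\Phi_I$ is then finite. Fix an integer $Z$ larger than $|\Phi_I|$ for every $I$ such that $W_I$ is finite. In this section, ``bounded'' means bounded in terms of $(W,\Sigma)$ alone.

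Now fix $x,y\in W$ and a reduced word $s_1\cdots s_\ell$ for $x^{-1}y$. Put
\[
P=\{1,\dots,\ell\},\qquad p_j=xs_1\cdots s_j,\qquad\beta_j=p_{j-1}\alpha_{s_j}.
\]
We identify $j\in P$ with the wall of $\beta_j$. So $P$ is the set of walls separating $x$ from $y$, and $x$ is on the positive side of each $\beta_j$. If $i<j$ do not cross, then the positive side of $\beta_i$ is contained in that of $\beta_j$.

The \emph{heap order} $\prec$ on $P$ (see \cite{stembridge96}) is generated by the relations $i\prec j$ for $i<j$ with $m_{s_is_j}\ne2$. Listing $P$ in any linear extension of $\prec$ changes the word by a sequence of commutations, and does not change the root attached to any element of $P$. In particular, if $i<j$ do not cross then $i\prec j$.

\begin{definition}[Pencil]
A \emph{pencil} is a set of at least $k$ pairwise non-crossing walls in $P$ such that all its two-element subsets have the same closure. This is then the closure of the whole pencil.
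\end{definition}

\begin{lemma}\label{lem:ramsey}
For every $r\ge k$ there is $L$, depending only on $r$ and $(W,\Sigma)$, such that every subset of $P$ with at least $L$ elements contains a pencil with $r$ elements.
\end{lemma}

\begin{proof}
Color a crossing pair $\{i,j\}$ by $\langle\beta_i,\beta_j\rangle$, and a non-crossing pair by the dimension of the span of its closure. By Ramsey's theorem we may pass to a monochromatic set $Q$ with more than $\max\{r,n+1\}$ elements. If its color were some $c\in(-1,1)$, then the Gram matrix of its roots would have diagonal entries $1$ and all other entries $c$, so its rank would be at least $|Q|-1>n$. Hence the walls in $Q$ are pairwise non-crossing. Their positive sides are nested, so a residue cut by the first and last walls of $Q$ is cut by all of them. Thus the closure of any pair in $Q$ is contained in the closure of the extreme pair. The two closures have the same span, so they are equal.
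\end{proof}

Part (i) of the next lemma is a version of the grid lemma of Caprace and Marquis \cite{caprace13}. We give a direct proof, using the descent argument familiar from imaginary roots \cite{kac90,fu13}.

\begin{lemma}\label{lem:pencil}
Let $Q$ be a pencil, write its closure in any way as $w\Phi_I$, and let $R=wW_{I\cup I^\perp}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every wall that crosses all the walls of $Q$ cuts $R$. If $I$ is not affine, then at most $k^2Z$ such walls belong to $w\Phi_I$.
\item Every residue that is cut by all the walls of $Q$ meets $R$.
\item If $Q'$ is a pencil with the same closure and $\max Q\le j<\min Q'$, then $p_j\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $|Q|=k$. Let $i<j$ be in $Q$. Both walls cut $wW_I$, so this residue contains chambers $g$ between them, that is, such that $\gamma_1=-g^{-1}\beta_i$ and $\gamma_2=g^{-1}\beta_j$ are positive. Choose such a $g$ that minimizes the sum of the coefficients of $v=\gamma_1+\gamma_2$. By minimality of the closure, the support of $v$ is all of $I$. The roots $\gamma_1,\gamma_2$ have connected supports and are not orthogonal, so $I$ is connected in the Coxeter diagram.

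We claim that $\langle v,\alpha_s\rangle\le0$ for all $s\in\Sigma$. This is clear for $s\notin I$. Suppose $s\in I$ and $\langle v,\alpha_s\rangle>0$. Since $\langle v,\gamma_1\rangle=\langle v,\gamma_2\rangle=1-\langle\beta_i,\beta_j\rangle\le0$, we have $\alpha_s\ne\gamma_1,\gamma_2$. So $s\gamma_1$ and $s\gamma_2$ are positive, and $gs$ contradicts the choice of $g$.

By the claim, the roots orthogonal to $v$ are those of $\Phi_K$, where $K=\{s\mid\langle v,\alpha_s\rangle=0\}$. Also $K\setminus I=I^\perp$. If $I\subseteq K$, then the Gram matrix of $I$ kills a vector with positive entries, so $I$ is affine by the Perron--Frobenius theorem. Otherwise let $K'$ be a component of $K\cap I$, and let $v'$ be the part of $v$ supported on $K'$. For $s\in K'$ we have $\langle v',\alpha_s\rangle=-\langle v-v',\alpha_s\rangle\ge0$, and this is strict for some $s$ because $I$ is connected. By Perron--Frobenius again, the Gram matrix of $K'$ is positive definite. So in this case $W_{K\cap I}$ is finite.

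We have shown that every root $\gamma$ with $\langle\gamma,\beta_i\rangle=\langle\gamma,\beta_j\rangle$ lies in $w\Phi_{I\cup I^\perp}$, and that fewer than $Z$ such roots lie in $w\Phi_I$ unless $I$ is affine. If the wall of $\gamma$ crosses all of $Q$, then by the choice of $k$ this equality holds for some pair $i<j$ in $Q$. This proves (i).

(ii) A wall separating the given residue from $R$ would cross every wall of $Q$, since these cut both residues. This contradicts (i).

(iii) Suppose a wall separates $p_j$ from $R$. The geodesic $p_0,\dots,p_\ell$ passes through this wall at most once, so $x$ or $y$ is on the same side as $p_j$. Accordingly the wall crosses all of $Q$ or all of $Q'$, which again contradicts (i).
\end{proof}

Two consequences will be used repeatedly. First, the closure of $Q$ equals $p\Phi_I$ for every $p\in R$. Second, by (iii),
\begin{equation}\label{eq:inner}
p_{a-1},\,p_a\in R\quad\text{and}\quad s_a\in I\quad\text{for all $a\in Q$ except the first $k$ and the last $k$.}
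\end{equation}

\begin{definition}[Reversed pair]
Let $z\in W$. A pair $a\prec b$ in $P$ is \emph{reversed} by $z$ if the wall $b$ separates $x$ from $z$ and the wall $a$ does not.
\end{definition}

\begin{lemma}\label{lem:reversed}
Let $A$ and $B$ be pencils of size $r\ge2(k^2Z+2k+1)$. Suppose there is a bijection from $A$ to $B$ all of whose pairs are reversed by one chamber $z$. Then $A$ and $B$ have the same closure $w\Phi_I$, and $I$ is affine.
\end{lemma}

\begin{proof}
Pencils are chains in the heap order, say $a_1\prec\dots\prec a_r$ and $b_1\prec\dots\prec b_r$. Let $h=\lceil r/2\rceil$. The bijection takes one of $a_h,\dots,a_r$ to one of $b_1,\dots,b_h$, so $a_h\prec b_h$. Replace $A$ by $\{a_1,\dots,a_h\}$ and $B$ by $\{b_h,\dots,b_r\}$, which does not change their closures. Now $a\prec b$ for all $a\in A$ and $b\in B$. The four chambers $x$, $y$, $p_a$ and $z$ show that $a$ and $b$ cross.

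Write the closures of $A$ and $B$ as $w\Phi_I$ and $w'\Phi_J$, and put $R=wW_{I\cup I^\perp}$ and $R'=w'W_{J\cup J^\perp}$. By Lemma~\ref{lem:pencil}(i), each wall of $B$ belongs to $w\Phi_I$ or to $w\Phi_{I^\perp}$. No two roots of $B$ are orthogonal, so they all belong to the same one. If this is $w\Phi_I$, then $I$ is affine since $|B|>k^2Z$. The closure of $B$ is an infinite parabolic subsystem of $w\Phi_I$, hence equal to it, and we are done.

So suppose that $w'\Phi_J\subseteq w\Phi_{I^\perp}$. By Lemma~\ref{lem:pencil}(ii) applied to $B$, there is a chamber $p\in R\cap R'$. Then $p\Phi_J\subseteq p\Phi_{I^\perp}$, so $J\subseteq I^\perp$ and $I\subseteq J^\perp$. By \eqref{eq:inner} we can choose $a\in A$ and $b\in B$ with $p_{a-1}\in R$, $s_a\in I$, $p_b\in R'$ and $s_b\in J$. Then
\[
g=s_as_{a+1}\cdots s_b=(p_{a-1}^{-1}p)(p^{-1}p_b)\in W_{I^\perp}W_IW_JW_{J^\perp}=W_{I^\perp}W_{J^\perp}.
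\]
By the deletion condition, $g$ has a reduced word $\omega$ consisting of letters of $I^\perp$ followed by letters of $J^\perp$.

Since $a\prec b$, the word $s_a\cdots s_b$ has a subword $t_1\cdots t_q$ with $t_1=s_a$ and $t_q=s_b$, in which consecutive letters are equal or do not commute. After erasing loops we may assume that its letters are distinct. No braid move applies to this word, so it is the only reduced word for the element it represents. That element is below $g$ in the Bruhat order, so by the subword property $t_1\cdots t_q$ is a subword of $\omega$. This is impossible, because $t_1\notin I^\perp$ and $t_q\notin J^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:coxeter}]
We construct $m(x,y)$ in four steps.

\medskip
\noindent\emph{Step 1: a matching.} Let $M$ be a largest possible family of disjoint pairs $(a,b)$ in $P$ with $a\prec b$. The unmatched elements are pairwise incomparable, so they have distinct letters, and there are at most $n$ of them. Let $D$ be the set of first entries of pairs in $M$. Among all largest families, choose $M$ to minimize $\sum_{a\in D}a$.

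Then $D$ is closed downward under $\prec$. Indeed, suppose $(a,b)\in M$ and $c\prec a$ with $c\notin D$. If $c$ is unmatched, replace $(a,b)$ by $(c,b)$. If $(c',c)\in M$, replace these two pairs by $(c',a)$ and $(c,b)$. Either way the sum decreases, a contradiction. After passing to another linear extension and renumbering, we may therefore assume that $D=\{1,\dots,|D|\}$. Put $o=p_{|D|}$.

\medskip
\noindent\emph{Step 2: affine blocks.} Let $I$ be affine. By convexity, the chambers $p_j$ that lie in $oW_{I\cup I^\perp}$ form a segment of our geodesic containing $o$; call it the \emph{$I$-segment}. Let $E_I$ be the set of $j$ such that $p_{j-1}$ and $p_j$ lie in the $I$-segment and $s_j\in I$. These walls belong to $o\Phi_I$. Their letters form a reduced word, so any $Z$ consecutive elements of $E_I$ use every letter of $I$. Following a path in the diagram of $I$, we see that two elements of $E_I$ are comparable under $\prec$ if at least $nZ$ elements of $E_I$ lie between them.

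Let $T_I$ be $E_I$ with its first $(n+1)Z$ and last $(n+1)Z$ elements removed. We claim that for $a,a'\in T_I$ and $c\in P\setminus E_I$,
\begin{equation}\label{eq:module}
a\prec c\iff a'\prec c,\qquad\text{and}\qquad c\prec a\iff c\prec a'.
\end{equation}
Suppose $a\prec c$, and join $a$ to $c$ by a chain of generating relations. Let $c'$ be the first term outside $E_I$, and let $s\in I$ be the letter of the preceding term. Then $s_{c'}\notin I^\perp$, so $c'$ comes after the whole $I$-segment. One of the last $Z$ elements of $E_I$ has the letter $s$. This element is below $c'$ and above $a'$ in the heap order, so $a'\prec c$. The second equivalence is symmetric.

Call $I$ \emph{active} if $T_I$ meets both $D$ and $P\setminus D$, and in this case call $T_I$ a \emph{block}. Let $I$ and $I'$ be active, and say that the $I$-segment extends at least as far beyond $o$ as the $I'$-segment. Every letter of $I'$ occurs in the $I'$-segment after $o$, so $I'\subseteq I\cup I^\perp$. As both sets are affine, $I'=I$ or $I'\subseteq I^\perp$. Thus distinct active sets are disjoint and commute. In particular the sets $E_I$ for active $I$ are disjoint, and there are at most $n$ of them.

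Let $\Pi$ be the group of permutations of $P$ that preserve each block and fix all other points. Let $M'$ be obtained from $M$ by removing the pairs that lie inside a single block, and the boundedly many pairs that have an entry in $E_I\setminus T_I$ for some active $I$. By \eqref{eq:module}, we have $\pi a\prec\pi b$ for all $(a,b)\in M'$ and $\pi\in\Pi$.

\medskip
\noindent\emph{Step 3: few pairs are reversed.} We claim that for all $z\in W$ and $\pi\in\Pi$, the number of $(a,b)\in M'$ such that $(\pi a,\pi b)$ is reversed by $z$ is bounded.

If this number is large enough, then two applications of Lemma~\ref{lem:ramsey} give pencils $A$ and $B$, as large as we like, that are matched by reversed pairs $(\pi a,\pi b)$ with $(a,b)\in M'$. By Lemma~\ref{lem:reversed} they have a common closure $\Psi$, of affine type. There are two cases. If $A$ or $B$ contains two elements of one block $T_I$, then $\Psi\subseteq o\Phi_I$, and so $\Psi=o\Phi_I$. Otherwise, after discarding at most $2n$ pairs, $A$ and $B$ avoid all blocks. They are then fixed pointwise by $\pi$, so $A\subseteq D$ and $B\cap D=\emptyset$. Now Lemma~\ref{lem:pencil}(iii) shows that $\Psi=o\Phi_I$ for some affine $I$.

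In either case, apply \eqref{eq:inner} with $R=oW_{I\cup I^\perp}$. All but $2k$ elements of $A$ lie in $E_I$, and likewise for $B$. Since $E_I\setminus T_I$ is bounded in size, one of our pairs $(\pi a,\pi b)$ lies inside $T_I$. In the first case $I$ is active by assumption, and in the second case this pair shows that it is active. So $a$ and $b$ lie in one block, contrary to the definition of $M'$.

\medskip
\noindent\emph{Step 4: the midpoint.} Let $I$ be active, and put $\lambda_I=|T_I\cap D|/|T_I|$. Let $g^+\in W_I$ be the product, in order, of the letters of $T_I\setminus D$. Let $g^-\in W_I$ be the inverse of the product of the letters of $T_I\cap D$. Since $W_{I^\perp}$ fixes $\Phi_I$ pointwise, the set of walls separating $x$ from $og^+$ is $D\cup T_I$, and the set separating $x$ from $og^-$ is $D\setminus T_I$.

The group $W_I$ acts cocompactly on a Euclidean space, and its walls form finitely many families of equally spaced parallel hyperplanes. Counting the walls in each family shows that its word metric differs by a bounded amount from the metric that a certain norm induces on an orbit. Choosing an orbit point close to the appropriate convex combination, we get $g_I\in W_I$ with
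\begin{equation}\label{eq:affine}
d(og_I,z)\le(1-\lambda_I)\,d(og^-,z)+\lambda_I\,d(og^+,z)+C_1
\end{equation}
for all $z\in oW_I$, where $C_1$ is bounded. By the gate property, \eqref{eq:affine} holds for all $z\in W$. Define
\[
m=o\prod_{I\text{ active}}g_I.
\]

Let $z\in W$. For $j\in P$ put $e(j)=-1$ if the wall $j$ separates $x$ from $z$, and $e(j)=1$ otherwise. Write $e(Q)=\sum_{j\in Q}e(j)$. If $Q\subseteq P$ is the set of walls separating $x$ from a chamber $p$, then $d(p,z)=d(x,z)+e(Q)$. Thus \eqref{eq:affine} says that
\[
d(og_I,z)-d(o,z)\le\lambda_I\,e(T_I)-e(T_I\cap D)+C_1.
\]
The active sets commute, so the set of walls separating $o$ from $m$ is the disjoint union of the sets separating $o$ from the $og_I$. Hence $d(m,z)-d(o,z)$ is the sum of the left-hand sides above. Let $\mathbb E$ denote the average over $\pi\in\Pi$. Then $\mathbb E\,e(\pi(T_I\cap D))=\lambda_I\,e(T_I)$, and we obtain
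\[
d(m,z)\le d(x,z)+\mathbb E\,e(\pi D)+nC_1.
\]
On the other hand, $\frac12(d(x,z)+d(y,z))=d(x,z)+\frac12e(P)$. Since $M$ covers all but $n$ elements of $P$, subtracting gives
\[
d(m,z)-\frac{d(x,z)+d(y,z)}2\le\mathbb E\sum_{(a,b)\in M}\frac{e(\pi a)-e(\pi b)}2+\frac n2+nC_1.
\]
Each summand is at most $1$. A pair inside a block contributes $0$ on average, and the other pairs in $M\setminus M'$ are bounded in number. For a pair in $M'$ the summand is positive only if $(\pi a,\pi b)$ is reversed by $z$. So by Step~3 the right-hand side is bounded above, independently of $x$, $y$ and $z$.
\end{proof}

\begin{corollary}\label{cor:coxeter}
Let $(W,\Sigma)$ be a Coxeter system with $\Sigma$ finite. Then $W$ with the standard word metric has the Rips property. More generally, so does the set of chambers of any building of type $(W,\Sigma)$, with the gallery metric.
\end{corollary}

\begin{proof}
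Let $X$ be the set of chambers of such a building; the thin building gives $X=W$. Given $x,y\in X$, choose an apartment containing both. It is isometric to $W$, so Theorem~\ref{thrm:coxeter} provides a midpoint $m$ in it, with a constant $C$ depending only on $(W,\Sigma)$. Let $\rho$ be the retraction onto this apartment centered at $m$. It does not increase distances, and it preserves distances from $m$ \cite[Section~4.4]{abramenko08}. So for all $z\in X$,
\[
d(m,z)=d(m,\rho z)\le\frac{d(x,\rho z)+d(y,\rho z)}2+C\le\frac{d(x,z)+d(y,z)}2+C.
\]
Thus $X$ is $0$-convex. Dranishnikov and Januszkiewicz \cite{dranishnikov99} proved that $\asdim W<\infty$, and Dymara and Schick \cite{dymara09} proved that $\asdim X=\asdim W$. Now Theorem~\ref{thrm:main} applies.
\end{proof}

\section{Relatively hyperbolic groups and mapping class groups}\label{sec:relhyp}

Since Theorem~\ref{thrm:main} tolerates a multiplicative error, its convexity hypothesis can be checked in asymptotic cones.

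\begin{lemma}\label{lem:cones}
If every asymptotic cone of $X$ is $(0,0)$-convex, then $X$ is $\eps$-convex for every $\eps>0$.
\end{lemma}

\begin{proof}
Suppose that for each $j\in\N$ there is a pair $x_j,y_j$ for which no point satisfies \eqref{eq:convex} with $C=j$. Testing the point $x_j$ shows that $d_j=d(x_j,y_j)>2j$. In an asymptotic cone with basepoints $x_j$ and scaling constants $d_j$, the points $x=(x_j)$ and $y=(y_j)$ have a midpoint $m=(m_j)$ satisfying \eqref{eq:convex} with no error. Choose $z_j$ with $d(m_j,z_j)>(1+\eps)a_j$, where $a_j=\frac12(d(x_j,z_j)+d(y_j,z_j))$. The triangle inequality gives $d(m_j,z_j)\le a_j+O(d_j)$, so $a_j=O(d_j)$ and $z=(z_j)$ is a point of the cone. In the limit $d(m,z)\ge\frac{1+\eps}2(d(x,z)+d(y,z))>0$, contradicting the choice of $m$.
\end{proof}

\begin{corollary}\label{cor:relhyp}
Let $G$ be a finitely generated group that is hyperbolic relative to a finite collection of virtually abelian subgroups. Then $G$ has the Rips property with respect to every finite generating set.
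\end{corollary}

\begin{proof}
Fix a word metric $d$. Osin \cite{osin05} proved that a finitely generated group hyperbolic relative to subgroups of finite asymptotic dimension has finite asymptotic dimension. By Theorem~\ref{thrm:main} and Lemma~\ref{lem:cones}, it remains to show that every asymptotic cone $Y$ of $G$ is $(0,0)$-convex.

By Dru\c tu, Osin and Sapir \cite{drutu05}, the peripheral subgroups are finitely generated and undistorted, and $Y$ is tree-graded with respect to the ultralimits of their cosets, which are called \emph{pieces}. This means that the pieces are closed, two distinct pieces share at most one point, and every simple geodesic triangle lies in a piece.

Each piece is isometric to a normed space. Indeed, let $\Z^r$ have finite index in a peripheral subgroup. The function $|v|=d(1,v)$ on $\Z^r$ is symmetric, subadditive and comparable to a norm, so $\|v\|=\lim_j|jv|/j$ extends to a norm on $\R^r$, and $\|v\|\le|v|$. Given $\delta>0$, there are finitely many $w\in\Z^r$ with $|w|\le(1+\delta)\|w\|$ such that every long enough $v$ is within $\delta\|v\|$ of an integer multiple of one of them. Hence $|v|=\|v\|+o(\|v\|)$, and the corresponding pieces are isometric to $(\R^r,\|\cdot\|)$.

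Let $\gamma$ be a geodesic in $Y$ from $x$ to $y\ne x$. If the midpoint of $\gamma$ is interior to a subarc contained in a piece, replace the maximal such subarc by the straight segment in that piece with the same endpoints. Let $m$ be the midpoint of the resulting geodesic, still called $\gamma$. Now every subarc of $\gamma$ that lies in a piece and has $m$ in its interior is straight.

Given $z\in Y$, choose geodesics $[x,z]$ and $[y,z]$. Let $p$ be the last point of $\gamma$ on $[x,z]$, and let $q$ be the first point of $\gamma$ on $[y,z]$. If $p$ does not come strictly before $m$, then $d(x,z)\ge d(x,m)+d(m,z)$. Adding $d(y,z)\ge d(m,z)-d(m,y)$ gives the inequality we want. The same works if $q$ does not come strictly after $m$.

Otherwise let $z'$ be the first point of $[p,z]$ on $[q,z]$. The triangle with vertices $p,q,z'$ is simple, so it lies in a piece, and there $m=(1-\lambda)p+\lambda q$ for some $\lambda\in(0,1)$. As $m$ is the midpoint of $\gamma$, we have $|\lambda-\frac12|\,d(p,q)=\frac12|d(x,p)-d(q,y)|$. Therefore
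\begin{align*}
d(m,z')&\le(1-\lambda)\,d(p,z')+\lambda\,d(q,z')\\
&\le\frac{d(p,z')+d(q,z')}2+\frac{d(x,p)+d(q,y)}2=\frac{d(x,z')+d(y,z')}2.
\end{align*}
Since $z'$ lies on both $[x,z]$ and $[y,z]$, adding $d(z',z)$ finishes the proof.
\end{proof}

Our last application uses the fact that $\eps_n$ depends only on $n$.

\begin{corollary}\label{cor:action}
Let $G$ be a group acting by isometries, metrically properly and coboundedly, on a $(0,0)$-convex geodesic space $Y$, and suppose $\asdim G<\infty$. Fix $o\in Y$. Then for all large $R$, the group $G$ has the Rips property with respect to the finite generating set $\{g\mid d_Y(o,go)\le R\}$. In particular every hierarchically hyperbolic group, such as the mapping class group of a surface of finite type, has a word metric with the Rips property.
\end{corollary}

\begin{proof}
Say every point of $Y$ is within $D$ of the orbit $Go$. For $R>2D$, subdividing geodesics shows that the given set generates $G$, and that its word metric $d_R$ satisfies
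\[
\frac{d_Y(go,ho)}R\le d_R(g,h)\le\frac{d_Y(go,ho)}{R-2D}+1.
\]
Moving a midpoint in $Y$ to a nearby orbit point, we see that $(G,d_R)$ is $\eps$-convex for $\eps=2D/(R-2D)$. Its asymptotic dimension does not depend on $R$, so Theorem~\ref{thrm:main} applies once $R$ is large.

A hierarchically hyperbolic group has finite asymptotic dimension \cite{behrstock17}, and acts metrically properly and coboundedly on an injective metric space \cite{haettel23}. Injective spaces are geodesic. They are also $(0,0)$-convex: the radii $r_z=\frac12(d(x,z)+d(y,z))$ satisfy $r_z+r_{z'}\ge d(z,z')$, so the balls $B(z,r_z)$ have a common point.
\end{proof}

\begin{thebibliography}{HHP23}

\bibitem[AB08]{abramenko08}
P.~Abramenko and K.~S. Brown.
\newblock {\em Buildings: Theory and Applications}.
\newblock Graduate Texts in Mathematics 248. Springer, 2008.

\bibitem[BHS17]{behrstock17}
J.~Behrstock, M.~F. Hagen, and A.~Sisto.
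\newblock Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 114:890--926, 2017.

\bibitem[BB05]{bjorner05}
A.~Bj\"orner and F.~Brenti.
\newblock {\em Combinatorics of Coxeter Groups}.
\newblock Graduate Texts in Mathematics 231. Springer, 2005.

\bibitem[BH99]{bridson99}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Grundlehren der mathematischen Wissenschaften 319. Springer, 1999.

\bibitem[BH93]{brink93}
B.~Brink and R.~B. Howlett.
\newblock A finiteness property and an automatic structure for Coxeter groups.
\newblock {\em Math. Ann.}, 296:179--190, 1993.

\bibitem[BM48]{brodskii48}
M.~S. Brodski\u\i\ and D.~P. Mil'man.
\newblock On the center of a convex set.
\newblock {\em Doklady Akad. Nauk SSSR}, 59:837--840, 1948.

\bibitem[CM13]{caprace13}
P.-E. Caprace and T.~Marquis.
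\newblock Open subgroups of locally compact Kac--Moody groups.
\newblock {\em Math. Z.}, 274:291--313, 2013.

\bibitem[DZ26]{decker26}
R.~Decker and M.~C.~B. Zaremsky.
\newblock Vietoris--Rips complexes of affine Coxeter groups.
\newblock arXiv:2610.38703.

\bibitem[DJ99]{dranishnikov99}
A.~Dranishnikov and T.~Januszkiewicz.
\newblock Every Coxeter group acts amenably on a compact space.
\newblock {\em Topology Proc.}, 24:135--141, 1999.

\bibitem[DS05]{drutu05}
C.~Dru\c tu and M.~Sapir.
\newblock Tree-graded spaces and asymptotic cones of groups.
\newblock {\em Topology}, 44:959--1058, 2005.
\newblock With an appendix by D.~Osin and M.~Sapir.

\bibitem[DS09]{dymara09}
J.~Dymara and T.~Schick.
\newblock Buildings have finite asymptotic dimension.
\newblock {\em Russ. J. Math. Phys.}, 16:409--412, 2009.

\bibitem[Fu13]{fu13}
X.~Fu.
\newblock Coxeter groups, imaginary cones and dominance.
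\newblock {\em Pacific J. Math.}, 262:339--363, 2013.

\bibitem[HHP23]{haettel23}
T.~Haettel, N.~Hoda, and H.~Petyt.
\newblock Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity.
\newblock {\em Geom. Topol.}, 27:1587--1633, 2023.

\bibitem[HZ26]{hulbert26}
S.~Hulbert and M.~C.~B. Zaremsky.
\newblock Word length, Morse theory, and Vietoris--Rips complexes.
\newblock arXiv:2608.25614.

\bibitem[Kac90]{kac90}
V.~G. Kac.
\newblock {\em Infinite-Dimensional Lie Algebras}.
\newblock Cambridge University Press, third edition, 1990.

\bibitem[Kle99]{kleiner99}
B.~Kleiner.
\newblock The local structure of length spaces with curvature bounded above.
\newblock {\em Math. Z.}, 231:409--456, 1999.

\bibitem[LS26]{li26}
K.~Li and L.~J. S\'anchez~Salda\~na.
\newblock Contractible Rips complexes of groups via metric gluings.
\newblock arXiv:2608.24279.

\bibitem[MS02]{meintrup02}
D.~Meintrup and T.~Schick.
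\newblock A model for the universal space for proper actions of a hyperbolic group.
\newblock {\em New York J. Math.}, 8:1--7, 2002.

\bibitem[Osi05]{osin05}
D.~Osin.
\newblock Asymptotic dimension of relatively hyperbolic groups.
\newblock {\em Int. Math. Res. Not.}, (35):2143--2161, 2005.

\bibitem[Ste96]{stembridge96}
J.~R. Stembridge.
\newblock On the fully commutative elements of Coxeter groups.
\newblock {\em J. Algebraic Combin.}, 5:353--385, 1996.

\bibitem[Tak70]{takahashi70}
W.~Takahashi.
\newblock A convexity in metric space and nonexpansive mappings, I.
\newblock {\em K\=odai Math. Sem. Rep.}, 22:142--149, 1970.

\bibitem[Vir25]{virk25}
\v Z.~Virk.
\newblock Contractibility of the Rips complexes of integer lattices via local domination.
\newblock {\em Trans. Amer. Math. Soc.}, 378, 2025. arXiv:2405.09134.

\bibitem[WZ24]{wang24}
Q.~Wang and L.~Zhou.
\newblock Vietoris--Rips contractibility for dense subsets of finite-dimensional normed spaces.
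\newblock arXiv:2406.08664.

\bibitem[Zar22]{zaremsky22}
M.~C.~B. Zaremsky.
\newblock Bestvina--Brady discrete Morse theory and Vietoris--Rips complexes.
\newblock {\em Amer. J. Math.}, 144:1177--1200, 2022.

\bibitem[Zar24]{zaremsky24}
M.~C.~B. Zaremsky.
\newblock Contractible Vietoris--Rips complexes of $\Z^n$.
\newblock arXiv:2410.11993.

\end{thebibliography}

\end{document}
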